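\documentclass[prd,preprint,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath,amssymb,slashed,hyperref}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Spar}{\mathsf{S}_\parallel}
\newcommand{\Sper}{\mathsf{S}_\perp}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\ }

\begin{document}

\title{Meson Screening Masses and Their Splittings\\ for Massive Quarks in Thermal QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The screening masses of flavour non-singlet mesons are calculated in weakly coupled
thermal QCD for arbitrary ratios of the two quark masses to the temperature. The free
value is corrected through order $g^2$. The correction contains a term $g^2T\ln(1/g)$
which is absent for massless quarks. At order $g^4$ the common mass splits into six
levels, and all their differences are obtained. They satisfy the parameter-free relation
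$M_{PV}-M_V=m_1m_2\,(M_V+M_{PV}-M_{PS}-M_S)/(4\pi^2T^2)$.
Part of the splitting comes from a non-static gluon which reverses the Matsubara
frequencies of both quarks. In the massless limit it doubles the published
vector--pseudoscalar splitting and makes the vector and tensor masses equal at this order.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the decay of mesonic correlation functions along a spatial
direction in hot Quantum Chromodynamics (QCD), for quark masses which need not be small
compared with the temperature $T$. The rate of this decay is the screening mass. For free
quarks of mass $m$ it equals $2\sqrt{\pi^2T^2+m^2}$. Florkowski and Friman \cite{ff}
obtained this value in the pseudoscalar channel, and Czerski \cite{cz} showed that it also
holds in the scalar, vector and pseudovector channels.

In the interacting plasma the screening mass is the energy of a bound state in two space
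dimensions \cite{hz,koch,hl}. For massless quarks Laine and Veps\"al\"ainen \cite{lv}
calculated the correction of order $g^2$. Their work was extended to finite density
\cite{vep} and to non-zero Matsubara frequency \cite{bflm}, and a Hard Thermal Loop
estimate was given in \cite{alb}. C\`e et al.\ \cite{ce} calculated, again for massless
quarks, the vector--pseudoscalar splitting of order $g^4$ caused by static gluons. Spin
forces have also been studied with model and lattice potentials \cite{koch,shu,bala}. We
follow the effective theory method of \cite{hl,lv}.

Our purpose is to obtain both orders for arbitrary quark masses and in all channels. To
our knowledge neither is available for massive quarks. The results are the mass formula
(\ref{mass}), the splittings in Table~\ref{tab}, and the long-distance correlation
functions (\ref{corr}). At zero mass the first of these reduces to the result of
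\cite{lv}. The second does not reduce to that of \cite{ce}, because a non-static gluon
contributes at the same order as the static ones.

Screening masses have been measured on the lattice since the work of DeTar and Kogut
\cite{dk}. There are now data for strange and charm quarks \cite{baz1,baz2}, for the
tensor channels \cite{roh}, and for massless quarks up to the electroweak scale
\cite{db,ce2}. The data with massive quarks call for a prediction that goes beyond the
free theory.

\section{Mesonic spatial correlation functions}

We consider two distinct flavours with masses $m_1,m_2\ge0$, which may be equal, and the
correlation function
\beq
G_\Gamma(z)=\int_0^{1/T}\!dx_0\int d^2x\,
\langle O_\Gamma(x_0,\mathbf x,z)\,\bar O_\Gamma(0)\rangle ,
\qquad O_\Gamma=\bar\psi_2\Gamma\psi_1 .
\eeq
Here $\bar O_\Gamma$ is the conjugate operator, with its sign chosen so that
$G_\Gamma>0$. The chemical potentials vanish, and we expand in $g$ at fixed $m_i/T$.
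Logarithms of $g$ are not tracked in error terms. We write $C_F=(N_c^2-1)/2N_c$,
$n(x)=1/(e^{x/T}+1)$ and
\beq
\omega=\pi T,\qquad E_i=\sqrt{\omega^2+m_i^2},\qquad
v_i=\sin\theta_i=\frac{\omega}{E_i},\qquad c_i=\cos\theta_i=\frac{m_i}{E_i}.
\eeq
The flavour index is dropped when only one quark is involved. The Debye mass, summed over
the sea quarks $f$, is
\beq
m_D^2=g^2\Big[\frac{N_cT^2}{3}+\frac{1}{\pi^2T}\sum_f\int_0^\infty dk\,k^2\,n(1-n)\Big],
\qquad n=n\Big(\sqrt{k^2+m_f^2}\Big).
\eeq

\step{Free quarks.}
We first record the lowest order for $m_1=m_2=m$, with the signs and normalization of
\cite{cz}. Up to contact terms, the traces given there reduce to $-4N_c\Pi(q)$ times
$q^2$, $-(q^2+4m^2)$, $2q^2-4m^2$ and $2q^2+12m^2$ in the channels $PS$, $S$, $V$ and
$PV$. The scalar loop $\Pi$ has the Fourier transform
\beq
\Pi(z)=T\sum_l\int\frac{d^2p}{(2\pi)^2}\,
\frac{e^{-2z\sqrt{p^2+\varepsilon_l^2}}}{4(p^2+\varepsilon_l^2)}
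=\frac{T}{8\pi}\sum_{l=-\infty}^{\infty}\Gamma(0,2\varepsilon_lz),
\eeq
where $\varepsilon_l=\sqrt{m^2+\omega_l^2}$, $\omega_l=(2l+1)\omega$, and $\Gamma(0,x)$ is
the incomplete gamma function. Hence $G^{0}_{PS}=4N_c\Pi''(z)$ and, with
$Y=16N_cm^2\Pi(z)$,
\beq
\label{free}
G^{0}_S=-G^{0}_{PS}+Y,\qquad G^{0}_V=2G^{0}_{PS}+Y,\qquad G^{0}_{PV}=2G^{0}_{PS}-3Y .
\eeq
The terms with $Y$ are missing from the final formulas of \cite{cz}. They leave the
exponent unchanged, but they affect the amplitude, since $Y/G^0_{PS}\to c^2$ at large $z$.

\step{Quarks in static fields.}
We regard $z=x_3$ as Euclidean time. The screening masses are then the energy levels of
QCD on a plane $(x_1,x_2)$ times a circle. With $\beta=\gamma_3$ and
$\alpha_a=i\gamma_3\gamma_a$, the quark Lagrangian is
\beq
\label{dirac}
\psi^\dagger(\partial_z-igA_3+h)\psi,\qquad
h=\sum_{a=1,2,0}\alpha_a(p_a-gA_a)+\beta m .
\eeq
We take $\beta=\rho_3$, $\alpha_k=\rho_1\sigma^k$ for $k=1,2$, and
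$\alpha_0=\rho_1\sigma^\parallel$. Here $(\rho_1,\rho_2,\rho_3)$ and
$(\sigma^1,\sigma^2,\sigma^\parallel)$ are two commuting sets of Pauli matrices.

In the lightest meson the quark has momentum $p_0=s\omega$ along the circle and the
antiquark has $-s\omega$, with $s=\pm1$. Counting the spins, there are eight such states.
A static gauge field, meaning one independent of $x_0$, conserves $s$.

Define the Foldy--Wouthuysen rotation \cite{fw}
\beq
U_s=e^{s\theta\Omega/2},\qquad \Omega=\beta\alpha_0=i\rho_2\sigma^\parallel .
\eeq
The matrix $\Omega$ squares to $-1$, commutes with $\alpha_k$, and anticommutes with
$\beta$ and $\alpha_0$. In a static field we therefore have, exactly,
\beq
U_shU_s^\dagger=\beta\,(E-sv\,gA_0)+\alpha_k(p_k-gA_k)-c\,g\,\alpha_0A_0 .
\eeq
This describes a Dirac particle of mass $E$, for which $A_0$ acts partly as a scalar and
partly as a vector potential. Its nonrelativistic reduction is
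\beq
\label{nr}
h=E-sv\,gA_0+\frac{(p_k-gA_k)^2+c^2g^2A_0^2}{2E}
-\frac{g}{2E}\Big(\sigma^\parallel F_{12}+c\,\sigma^k\epsilon_{kl}D_lA_0\Big)+O(E^{-2}).
\eeq
Charge conjugation maps $U_s$ to $U_{-s}$. The antiquark thus has the same Hamiltonian
with $s\to-s$ and conjugate colour matrices. In a colour singlet the product of the two
colour matrices is $-C_F$.

The power counting is that of \cite{lv}. The relative momentum is
$p\sim1/r\sim m_D\sim gT$, and the binding energy is of order $g^2T$. A loop of static
fields costs a factor $g^2Tr\sim g$, and a power of $1/E$ costs $p/E\sim g$. A term of the
potential with $\ell$ loops and $j$ powers of $1/E$ is therefore of order
\beq
\label{count}
V^{(\ell,j)}\sim g^{2+\ell+j}\,T .
\eeq
Each bound state energy denominator gives a factor $1/(g^2T)$. Loops with momenta of order
$T$ correct the coefficients by a relative $O(g^2)$.

Gluons with momenta of order $g^2T$ are not perturbative, but they couple to a singlet
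only through its multipoles \cite{ps}. The electric dipole matrix elements are of order
$g^3T$ and the magnetic ones of order $g^4T$. These gluons thus give a shift of order
$g^4T$ common to all eight states, and spin dependence only at higher orders.

At order $g^2$ we consequently need the one-loop shift of $E_i$ and the potential
$V^{(0,0)}$.

\step{Quark self-energy.}
We give all gluons a small mass $\lambda$ and restore the Debye mass afterwards. In
Feynman gauge and $d$ dimensions,
\beq
\Sigma(P)=g^2C_F\,T\sum_\nu\int\frac{d^{d-1}q}{(2\pi)^{d-1}}\,
\frac{(d-2)\,i(\slashed P-\slashed Q)+d\,m}{(Q^2+\lambda^2)\,[(P-Q)^2+m^2]},
\qquad Q=(\nu,\mathbf q).
\eeq
We evaluate it at $P=(\omega,0,0,iE)$, where $P^2=-m^2$ and the gauge dependent terms
vanish. The pole moves by $\delta E=\delta m^2/2E$, with
$\delta m^2=\frac12{\rm Tr}[(m-i\slashed P)\Sigma]$. Writing
$2P\cdot Q=Q^2-[(P-Q)^2+m^2]$, we find for $\lambda\to0$
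\beq
\label{dm}
\delta m^2=g^2C_F\big[(d-2)(I_b-I_f)+4m^2B\big].
\eeq
Here $I_b$ and $I_f$ are the sum-integrals of the boson and of the fermion denominator
alone, and $B$ is the sum-integral with both.

We split each of these into a vacuum part and a matter part. The vacuum part of
(\ref{dm}) turns $m$ into the one-loop pole mass, which is the meaning of $m$ from now on.
The matter parts are finite, so we set $d=4$ in them. The first two are
\beq
\label{J}
I_b^{mat}=\frac{T^2}{12},\qquad
-I_f^{mat}=J\equiv\frac{1}{2\pi^2}\int_m^\infty dx\,\sqrt{x^2-m^2}\;n(x).
\eeq

For $B$ we use the three-dimensional integral at $\mathbf p^2=-E^2$,
\beq
\label{bub}
\int\frac{d^3q}{(2\pi)^3}\frac{1}{(q^2+M_b^2)\,[(\mathbf p-\mathbf q)^2+M_f^2]}
=\frac{1}{8\pi E}\ln\frac{M_b+M_f+E}{M_b+M_f-E}.
\eeq
It holds for $M_b+M_f>E$. In our case $M_b=\sqrt{\nu^2+\lambda^2}$ and
$M_f=\sqrt{m^2+(\omega-\nu)^2}$, and the condition follows for every real $\nu$ from the
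triangle inequality. The regulator is needed only in the term $\nu=0$ of the sum.

We pair the quark frequencies $\omega-\nu=\pm y$ and put $\varepsilon=\sqrt{m^2+y^2}$. The
arguments of the two logarithms then multiply to
\begin{align}
\frac{(y+\varepsilon+E)^2-\omega^2}{(y+\varepsilon-E)^2-\omega^2}
&=\frac{(\varepsilon+E)^2}{y^2-\omega^2}, && y>\omega,\nonumber\\
\frac{(\omega+\varepsilon+E)^2-y^2}{(\omega+\varepsilon-E)^2-y^2}
&=\frac{(\varepsilon+E)^2}{\omega^2-y^2}\,\frac{(E+\omega)^2}{m^2}, && 0<y<\omega .
\label{pair}
\end{align}
We cut off both the frequency sum and the vacuum integral at $y=\Lambda=2\pi T(K+1)$. The
terms $\nu=0$ and $\nu=2\omega$ are treated separately. In units of $T/(8\pi E)$ the sum is
\beq
L=\ln\frac{2E}{\lambda}+\ln\frac{E+\omega}{\omega}
+\sum_{l=1}^K\ln\frac{(\varepsilon_l+E)^2}{4\pi^2T^2\,l(l+1)} .
\eeq
In the same units the vacuum integral is
\beq
L^{vac}=\frac{1}{\pi T}\int_0^\Lambda dy\,\ln(\varepsilon+E)
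-(2K+2)(\ln\Lambda-1)+\ln\frac{E+\omega}{m}+o(1).
\eeq
Stirling's formula gives
\beq
\sum_{l=1}^K\ln\big[4\pi^2T^2\,l(l+1)\big]=(2K+2)(\ln\Lambda-1)-\ln(2\pi T^2)+o(1).
\eeq
The Abel--Plana formula for half-integer points gives
\begin{align}
R&\equiv\lim_{K\to\infty}\Big[2\sum_{l=0}^K\ln(\varepsilon_l+E)
-\frac{1}{\pi T}\int_0^\Lambda dy\,\ln(\varepsilon+E)\Big]\nonumber\\
&=\frac{2}{\pi T}\int_m^\infty dx\;n(x)\arctan\frac{\sqrt{x^2-m^2}}{E}.
\label{R}
\end{align}
Since $\varepsilon_0=E$, these relations combine to $L-L^{vac}\to\ln(cT/\lambda)+R$. The
matter part of the shift is therefore
\beq
\label{dE}
\delta E(\lambda)=g^2C_F\Big[\frac{T^2/12+J}{E}
+\frac{c^2T}{4\pi}\Big(\ln\frac{cT}{\lambda}+R\Big)\Big].
\eeq

\step{The screening mass.}
A static field of mass $\lambda$, integrated along $z$, has the propagator
$T\Delta_\lambda(r)$, where $\Delta_\lambda=K_0(\lambda r)/2\pi$. We write $\Delta_D$ when
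the mass is $m_D$. If the two particles couple to a field with vertices $j_1$ and $j_2$,
its exchange gives the potential $-j_1j_2T\Delta$. The leading vertices in (\ref{dirac})
and (\ref{nr}) give
\beq
\label{ex}
-g^2C_FT\,\big[\Delta_\lambda(r)+v_1v_2\,\Delta_D(r)\big].
\eeq

The same vertices give each quark the self-energy
$\frac12g^2C_FT[\Delta_\lambda(0)-v^2\Delta_D(0)]$. Equation (\ref{dE}) already contains
this contribution, but with $m_D$ replaced by $\lambda$. We must add the difference,
\beq
\label{res}
\tfrac12g^2C_FT\,v^2\,(\Delta_\lambda-\Delta_D)\big|_{r\to0}
=\frac{g^2C_FT}{4\pi}\,v^2\ln\frac{m_D}{\lambda}.
\eeq
Because $c^2+v^2=1$, each quark now contributes $-(g^2C_FT/4\pi)\ln\lambda$. This cancels
against (\ref{ex}), where $2\pi\Delta_\lambda\to-\ln(\lambda r/2)-\gamma_E$.

What remains is $\sum_i[E_i+\delta E_i(m_D)]$ plus the lowest eigenvalue $\cE$ of
\beq
H=-\frac{\nabla^2}{2\mu}+\frac{g^2C_FT}{2\pi}
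\Big[\ln\frac{m_Dr}{2}+\gamma_E-v_1v_2K_0(m_Dr)\Big],\qquad
\mu=\frac{E_1E_2}{E_1+E_2}.
\eeq
We put $x=m_Dr$ and $\cE=g^2C_FT\hat\cE/2\pi$, and write the ground state as
$m_D\varphi(x)/\sqrt{2\pi}$ with $\varphi>0$ and $\int x\varphi^2dx=1$. Then
$\hat H\varphi=\hat\cE\varphi$, where
\beq
\label{rad}
\hat H=-\frac1\zeta\Big(\frac{d^2}{dx^2}+\frac1x\frac{d}{dx}\Big)
+\ln\frac x2+\gamma_E-v_1v_2K_0(x),\qquad
\zeta=\frac{g^2C_FT\mu}{\pi m_D^2}.
\eeq
This problem does not depend on $g$. The screening mass of all eight states is
\beq
\label{mass}
\boxed{\;M=\sum_{i=1,2}\Big\{E_i+g^2C_F\Big[\frac{T^2/12+J_i}{E_i}
+\frac{c_i^2T}{4\pi}\Big(\ln\frac{c_iT}{m_D}+R_i\Big)\Big]\Big\}
+\frac{g^2C_FT}{2\pi}\,\hat\cE\;}
\eeq
up to $O(g^3T)$, with $J_i$ and $R_i$ given by (\ref{J}) and (\ref{R}).

Both ends of the mass range provide checks. For $m_i=0$ we have $c_i=0$ and $J_i=T^2/24$.
Then $M=2\pi T+(g^2C_FT/2\pi)(\frac12+\hat\cE)$, which is the result of \cite{lv}.

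For $m_i\gg T$ the functions $J$ and $R$ are exponentially small. The term $g^2C_FT^2/12m$
is the known thermal mass shift of a heavy fermion \cite{dh}. The logarithms in
(\ref{mass}) and in $H$ add up to $(g^2C_FT/2\pi)[\ln(rT/2)+\gamma_E]$. This is the
large-$r$ form of the Coulomb energy of a static pair and its periodic images,
\beq
-\frac{g^2C_F}{4\pi}\Big[\frac1r+\sum_{l\ne0}
\Big(\frac{1}{\sqrt{r^2+l^2/T^2}}-\frac{T}{|l|}\Big)\Big].
\eeq

For light quarks the $\overline{\rm MS}$ mass $\bar m$ at the scale $\bar\mu$ is more
convenient. It is related to the pole mass by
$m^2=\bar m^2[1+g^2C_F(4+3\ln(\bar\mu^2/\bar m^2))/8\pi^2]$. We use $R=\ln\pi-1$ at $m=0$
and $J\simeq T^2/24+(m^2/8\pi^2)[\ln(m/\pi T)+\gamma_E-\frac12]$. The terms $m^2\ln m$
then cancel, as they should, and
\beq
m^2+2E\,\delta E(m_D)\simeq\bar m^2+g^2C_F\Big\{\frac{T^2}{4}+\frac{\bar m^2}{8\pi^2}
\Big[6\ln\frac{\bar\mu}{\pi T}+4\ln\frac{\pi T}{m_D}+2\gamma_E-1\Big]\Big\}.
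\eeq

\step{Splitting by static gluons.}
We now construct the effective Hamiltonian on the eight ground states, omitting multiples
of the identity. Consider first the part that conserves $s$. Rotations and reflections of
the plane exclude operators containing a single spin. They leave only
\beq
\Spar=\sigma_1^\parallel\sigma_2^\parallel,\qquad \Sper=\sum_{k=1,2}\sigma_1^k\sigma_2^k .
\eeq
Reflection of the circle makes all coefficients independent of $s$.

Every spin matrix in (\ref{nr}) comes with at least one power of $1/E$. By (\ref{count}),
two spins can therefore appear at order $g^4$ in only two ways. One is the first order in
$V^{(0,2)}$. The other is the second order in $V^{(0,1)}$.

The relevant terms follow from (\ref{nr}). The field $A_0$ couples to the quark through
$-g(sv_1+c_1\sigma_1^k\epsilon_{kl}\partial_l/2E_1)$ and to the antiquark through
$+g(sv_2+c_2\sigma_2^k\epsilon_{kl}\partial_l/2E_2)$. The derivatives act on
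$\mathbf r=\mathbf x_1-\mathbf x_2$. The field $F_{12}$ has the propagator
$T\delta^2(\mathbf r)$ and does not mix with $A_0$ or $A_3$. Hence
\begin{align}
V^{(0,1)}&=-s\,g^2C_FT\Big(\frac{c_1v_2}{2E_1}\sigma_1^k+\frac{c_2v_1}{2E_2}\sigma_2^k\Big)
\epsilon_{kl}\,\partial_l\Delta_D ,\label{V1}\\
V^{(0,2)}&\supset\frac{g^2C_FT}{4E_1E_2}\Big[\Spar\,\delta^2(\mathbf r)
-c_1c_2\,(\sigma_1^k\epsilon_{kl}\partial_l)(\sigma_2^{k'}\epsilon_{k'l'}\partial_{l'})
\Delta_D\Big].\label{V2}
\end{align}
The first term of (\ref{V2}) is, at zero mass, the potential of \cite{ce}. The other terms
require a quark mass. The potential (\ref{V1}) is of order $g^3$, but it changes the
orbital angular momentum by one unit and has no expectation value.

We average over the direction of $\mathbf r$. The first order in (\ref{V2}) and the
two-spin part of the second order in (\ref{V1}) give
\beq
\kappa\,\Spar+\frac{g^2C_FT\,c_1c_2}{8E_1E_2}\,\Sper
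\Big[\langle-\nabla^2\Delta_D\rangle-2g^2C_FT\,v_1v_2
\big\langle\partial_l\Delta_D\,(H-\cE)^{-1}\,\partial_l\Delta_D\big\rangle\Big].
\eeq
We write this as $\kappa\,(\Spar+\frac12c_1c_2\eta\,\Sper)$, where
\beq
\label{kappa}
\kappa=\frac{g^2C_FT\,m_D^2\,\varphi(0)^2}{8\pi E_1E_2},\qquad
\eta=1-\frac{\langle K_0\rangle+2v_1v_2\,[K_1,K_1]}{\varphi(0)^2}.
\eeq
We have used $-\nabla^2\Delta_D=\delta^2(\mathbf r)-m_D^2\Delta_D$ and defined
\beq
[f,u]=\int_0^\infty dx\,x\,\varphi f\,(\hat H_1-\hat\cE)^{-1}u\varphi ,\qquad
\hat H_1=\hat H+\frac{1}{\zeta x^2}.
\eeq

The number $\eta$ can be bounded without solving (\ref{rad}). The radial operator
$\hat H_1-\hat\cE$ is strictly positive, so its Green function is pointwise positive.
Equation (\ref{kappa}) then gives $\eta<1$. Differentiating the radial equation gives
$(\hat H_1-\hat\cE)\varphi'=-(x^{-1}+v_1v_2K_1)\varphi$. With $(xK_1)'=-xK_0$ it follows
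that
\beq
[K_1,\,x^{-1}+v_1v_2K_1]=-\int_0^\infty dx\,xK_1\varphi\varphi'
=\tfrac12\big(\varphi(0)^2-\langle K_0\rangle\big).
\eeq
Inserting this in (\ref{kappa}), we find
\beq
\label{eta}
\eta=\frac{2\,[K_1,x^{-1}]}{\varphi(0)^2},\qquad 0<\eta<1 .
\eeq

\step{Splitting by a non-static gluon.}
The sectors $s=+1$ and $s=-1$ are exactly degenerate, so a transition between them
contributes in first order. The transition transfers the frequency $2\omega$ from one
particle to the other. For distinct flavours the only tree diagram is the exchange of one
gluon. On the scale of the bound state this exchange is local, with propagator
$T\delta^2(\mathbf r)/4\omega^2$. Loop corrections and additional fields or derivatives
cost further powers of $g$.

The vertices are the upper diagonal blocks of
\beq
U_{-s}U_s^\dagger=c-sv\,\Omega,\qquad
U_{-s}\alpha_kU_s^\dagger=\alpha_k(c-sv\,\Omega),\qquad
U_{-s}\alpha_0U_s^\dagger=\alpha_0 .
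\eeq
These blocks are $c$, $-isv\,\epsilon_{kl}\sigma^l$ and $0$. The last one shows that the
current is conserved, so the exchange is gauge independent. For the antiquark $s\to-s$.

Let $\tau$ be the operator that interchanges the two sectors and leaves the spins
unchanged. The exchanges of $A_3$ and $A_k$ give
\beq
\label{Vt}
V_\tau=\frac{g^2C_FT}{4\omega^2}\,\big(v_1v_2\,\Sper-c_1c_2\big)\,\tau\,\delta^2(\mathbf r).
\eeq
Since $v_1v_2/\omega^2=1/E_1E_2$, this is of the same order as (\ref{V2}). Collecting the
contributions, we obtain
\beq
\label{split}
\boxed{\;\delta H=\kappa\Big[\Spar+\frac a2\,\Sper+\tau\,(\Sper-b)\Big],\qquad
a=c_1c_2\,\eta,\qquad b=\frac{m_1m_2}{\pi^2T^2}\;}
\eeq
up to $O(g^5T)$. The pair $(\Spar,\Sper)$ takes the values $(-1,-2)$ in the spin singlet,
$(-1,2)$ in the triplet state with zero projection on the circle, and $(1,0)$ in the other
two triplet states. With $\tau=\pm1$ this gives the six levels of Table~\ref{tab}.

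\step{The correlation functions.}
It remains to find which operator creates which level. Put
$\theta_\pm=(\theta_1\pm\theta_2)/2$. In the rotated basis the operator $O_\Gamma$ contains
the matrix
\beq
U_s^{(2)}\,\beta\Gamma\,U_s^{(1)\dagger}
=\beta\Gamma\,(\cos\theta_\mp-s\,\Omega\sin\theta_\mp).
\eeq
The upper sign applies if $\beta\Gamma$ commutes with $\Omega$, and the lower sign if it
anticommutes. Exactly one of the two terms is off-diagonal in the $\rho$ matrices, and that
term annihilates the pair. We call its coefficient $f_\Gamma$.

The cosine term is even in $s$ and selects $\tau=+1$. The sine term is odd and selects
$\tau=-1$. The spin matrix of the off-diagonal block is $1$ for the singlet,
$\sigma^\parallel$ for the triplet with zero projection, and $\sigma^k$ for the other two
states. For example, $\Gamma=1$ gives $\beta\Gamma=\rho_3$, which anticommutes with
$\Omega$. Its off-diagonal term is proportional to
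$s\sin\theta_+\,\rho_1\sigma^\parallel$. Table~\ref{tab} lists all sixteen bilinears.

\begin{table}[t]
\caption{The six lowest levels, the operators which create them, and their shifts from a
common value. The index $k$ takes the values $1,2$. The constants $\kappa$, $a$ and $b$ are
defined in (\ref{kappa}) and (\ref{split}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccllc}
level & spin & $\tau$ & $\Gamma\ \ (f_\Gamma)$ & $\Gamma\ \ (f_\Gamma)$ & shift$/\kappa$\\
\hline
$PS$ & singlet & $+$ & $\gamma_5\ \ (\cos\theta_-)$ & $\gamma_3\gamma_5\ \ (\cos\theta_+)$ & $-3-a-b$\\
$S$ & triplet, $0$ & $-$ & $1\ \ (\sin\theta_+)$ & $\gamma_3\ \ (\sin\theta_-)$ & $-3+a+b$\\
$V$ & triplet, $\pm1$ & $+$ & $\gamma_k\ \ (\cos\theta_-)$ & $\gamma_k\gamma_3\ \ (\cos\theta_+)$ & $1-b$\\
$PV$ & triplet, $\pm1$ & $-$ & $\gamma_k\gamma_5\ \ (\sin\theta_+)$ & $\gamma_0\gamma_k\ \ (\sin\theta_-)$ & $1+b$\\
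$\mathcal T$ & triplet, $0$ & $+$ & $\gamma_0\gamma_3\ \ (\cos\theta_-)$ & $\gamma_0\ \ (\cos\theta_+)$ & $1+a-b$\\
$\mathcal X$ & singlet & $-$ & $\gamma_1\gamma_2\ \ (\sin\theta_+)$ & $\gamma_0\gamma_5\ \ (\sin\theta_-)$ & $1-a+b$
\end{tabular}
\end{ruledtabular}
\end{table}

The spin trace and the two sectors give a factor $4$, which multiplies $N_cT$ and the
squared wave function at the origin. For $z\gg1/(g^2T)$ and $f_\Gamma\neq0$ we therefore
have
\beq
\label{corr}
G_\Gamma(z)\simeq\frac{2N_cT}{\pi}\,m_D^2\,\varphi(0)^2\,f_\Gamma^2\;e^{-M_\Gamma z}\,[1+O(g)].
\eeq
The factor $1/z$ of the free theory is absent, because the cut has become a series of
poles. The differences of the masses are, up to $O(g^5T)$,
\begin{align}
M_V-M_{PS}&=\kappa\,(4+a), & M_{PV}-M_V&=2\kappa b,\nonumber\\
M_S-M_{PS}&=2\kappa\,(a+b), & M_{\mathcal T}-M_V&=M_{PV}-M_{\mathcal X}=\kappa a .
\label{diff}
\end{align}

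There are four checks on these results.
\begin{enumerate}
\item For equal masses the overlaps reproduce the large-$z$ ratios in (\ref{free}). These
are $v^2$ for $S$, $2+c^2$ for the traced vector and $2v^2-c^2$ for the traced
pseudovector.
\item The chiral rotation $m_2\to-m_2$ must interchange $PS\leftrightarrow S$,
$V\leftrightarrow PV$ and $\mathcal T\leftrightarrow\mathcal X$. It reverses $a$ and $b$,
and Table~\ref{tab} has this property.
\item The pseudoscalar is the lowest level, as Weingarten's inequality \cite{wein}
requires. The opposite sign in (\ref{Vt}) would put $\mathcal X$ below it.
\item For massless quarks the contact terms can be read off the helicity amplitudes. In
units of $-g^2C_FT/2\omega^2$, one-gluon exchange equals $\hat s/|\hat t|$ for total
helicity zero and $|\hat u|/|\hat t|=\hat s/|\hat t|-1$ for total helicity $\pm1$. The
difference in the forward direction gives the static splitting $2\kappa$. In the backward
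direction the first amplitude is $1$ and the second is $0$. This lowers the states with
zero angular momentum by another $2\kappa$, in agreement with (\ref{split}).
\end{enumerate}

\section{Conclusions}

We have extended the free screening mass of \cite{ff,cz} to the interacting plasma, for two
arbitrary quark masses. The hard part of the correction (\ref{mass}) is given by two
one-dimensional integrals, and the soft part by the radial equation (\ref{rad}). The
largest term at weak coupling is
\beq
M-E_1-E_2\simeq\frac{g^2C_FT}{4\pi}
\Big(\frac{m_1^2}{E_1^2}+\frac{m_2^2}{E_2^2}\Big)\ln\frac1g .
\eeq
It arises because the static self-energies due to $A_3$ and $A_0$ cancel in the ultraviolet
only for massless quarks. It is positive, so the free value is approached from above as
$g\to0$ at fixed $m_i/T$.

The equality of the screening masses in different channels ends at order $g^4$. Eliminating
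$\kappa$ and $\eta$ from (\ref{diff}) gives, at leading order, a relation which contains
neither the coupling nor the wave function,
\beq
\label{rule}
M_{PV}-M_V=\frac{m_1m_2}{4\pi^2T^2}\,\big(M_V+M_{PV}-M_{PS}-M_S\big).
\eeq
For $m_1m_2>0$ the bound (\ref{eta}) implies $0<a<b$, and hence
\beq
M_{PS}<M_V<M_{\mathcal T}<M_{\mathcal X}<M_{PV},\qquad
1<\frac{M_S-M_{PS}}{M_{PV}-M_V}<2 .
\eeq
The scalar is degenerate with the pseudoscalar at zero mass. It rises with the quark masses
and crosses the level $\mathcal T$ at $m_1m_2=2\pi^2T^2$. Beyond that point the three
levels with $\tau=+1$ lie below the three with $\tau=-1$, like the $S$ and $P$ waves of
quarkonium.

For massless quarks (\ref{diff}) gives $M_V-M_{PS}=4\kappa$. The calculation of \cite{ce}
treats the two Matsubara sectors as independent. It thus keeps the term $\Spar$ of
(\ref{split}) and obtains $2\kappa$. Its numerical solution of (\ref{rad}), for three
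colours and three massless flavours, is $2\kappa/2\pi T=0.002376\,g^4$. With this input we
obtain
\beq
\frac{M_V-M_{PS}}{2\pi T}=0.00475\,g^4\quad(m_i=0),\qquad
M_{PV}-M_V=0.00151\,g^4\,\frac{m_1m_2}{T}\quad(m_i\ll T).
\eeq
The fit of lattice data in \cite{ce2} fixes the $g^4$ coefficient to the smaller value, and
it gives a total splitting of about $0.0066\times2\pi T$ at $g=1$. The leading term now
accounts for about $72\%$ of this, instead of $36\%$.

The non-static gluon also changes the pattern of massless levels. Static gluons alone would
make the tensor levels $\mathcal T$ and $\mathcal X$ degenerate with the pseudoscalar. With
(\ref{Vt}) they are degenerate with the vector instead. An approximate degeneracy of
precisely the four channels $V$, $PV$, $\mathcal T$ and $\mathcal X$ was observed on the
lattice and attributed to a chiral-spin symmetry \cite{roh}. Those temperatures are too low
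for a quantitative use of our expansion, but the same grouping follows here from one-gluon
exchange.

The calculation is a weak-coupling expansion and omits instanton effects. For very heavy
quarks it requires $g^2m\ll T$, since otherwise higher Matsubara modes mix with the lowest
one. We have not solved (\ref{rad}) numerically for non-zero masses. This would be needed
to tabulate $\hat\cE$, $\kappa$ and $\eta$, but not to test (\ref{rule}) and the ordering
of the levels with strange and charm quarks on the lattice.

\end{document}
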